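\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\one}{\mathbf{1}}

\title{Short proofs for inverse approximate uniform generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inverse approximate uniform generation algorithm sees random satisfying assignments of an unknown Boolean function and must build a sampler for nearly the same distribution. We give short proofs of the main theorem of De, Diakonikolas and Servedio on this problem, and of its principal application.

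\medskip
\noindent{\bf The general upper bound:} A densifier, an approximate uniform generator and a statistical query learner together solve the inverse problem. Our proof has no tournament between distributions and no evaluation oracles. It also removes one hypothesis of the original theorem, the approximate counting algorithm.

\medskip
\noindent{\bf Halfspaces:} For linear threshold functions the problem can be solved in time $\poly(n,1/\eps,\log(1/\delta))$. Here we need no densifier, no counting and no hypothesis selection. We run the learner once, on the Hamming neighbors of the examples, and use its hypothesis to steer a random walk.
\end{abstract}

\section{Introduction}

Approximate uniform generation asks for a nearly uniform solution to a given instance of a combinatorial problem \cite{JVV86,SJ89}. It is tractable, for example, for DNF formulas \cite{KLM89} and for linear threshold functions (LTFs) \cite{MS04,Dye03}. De, Diakonikolas and Servedio \cite{DDS12} introduced the \emph{inverse} problem, in which the instance is hidden. The input is a sample of uniform points of $f^{-1}(1)$, for an unknown $f$ in a known class $\C$. The output is a sampler whose distribution is close to uniform on $f^{-1}(1)$.

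The difficulty is that $f^{-1}(1)$ may be an exponentially small part of the cube, and no negative examples are given. The main theorem of \cite{DDS12}, their General Upper Bound, solves the problem given four algorithms. The first is a \emph{densifier}, which finds a set that nearly contains $f^{-1}(1)$ and is not much larger. The others are an approximate generator and an approximate counter for such sets, and a statistical query (SQ) learner for $\C$. The theorem's principal application is a polynomial-time algorithm for LTFs. This paper reproves both results.

\subsection{Relation to earlier work.}

The proof in \cite{DDS12} builds one sampler for each guess of $|f^{-1}(1)|$ and holds a tournament among them. The tournament needs multiplicative approximations to the probability mass function of each sampler. The counter is used to construct these, and also to simulate statistical queries. For LTFs, a densifier is then assembled from the online learner of Maass and Tur\'an \cite{MT94} and from Dyer's sampling and counting algorithms \cite{Dye03}. The latest treatment we know of, by Kalavasis, Li and Zampetakis \cite{KLZ26}, constructs new densifiers and relies on the argument of \cite{DDS12} to turn them into samplers.

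Several of our ingredients are borrowed. Section~\ref{sec:general} keeps the outline of \cite{DDS12}: densify, learn, and sample by rejection. Denis, Gilleron and Letouzey \cite{DGL05} showed how to answer statistical queries from positive and unlabeled examples, by guessing the weight of the target and then choosing a hypothesis with a linear score. Lemma~\ref{lem:filter} adapts their method, which assumes a lower bound on that weight.

In Section~\ref{sec:ltf} we start a learned Markov chain from the data, as Koehler, Lee and Vuong \cite{KLV24} do for Ising models. That the random walk on a halfspace mixes rapidly is a theorem of Morris and Sinclair \cite{MS04}; another argument is proposed in \cite{KPR18}. So that no work is hidden in this citation, we include a short proof, with a worse exponent. It combines the path encoding technique of Jerrum and Sinclair \cite{JS89} with the classical mountain climbing argument, which has been used for other chains in \cite{DJM17,AK19}.

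\subsection{Our results.}

\begin{theorem}{\bf (Informal statement)}
A densifier, an approximate uniform generator for its outputs, and an SQ learner for $\C$ yield an inverse approximate uniform generation algorithm for $\C$, with polynomial overhead.
\end{theorem}

The simplification is that each guess can be \emph{verified on its own}. We run the learner on an equal mixture of the positive examples and the densifier's set. Its hypothesis is then accurate whether or not $f^{-1}(1)$ is dense in that set, so it can be used to measure the density. We accept the first guess for which the density is large, and never compare two samplers.

\begin{theorem}{\bf (Informal statement)}
Inverse approximate uniform generation for LTFs takes polynomial time.
\end{theorem}

We prove this directly. A random walk on $f^{-1}(1)$ evaluates $f$ only at neighbors of satisfying assignments. Since an LTF is monotone or antimonotone in each variable, statistical queries about those neighbors can be answered from positive examples, with nothing to guess. Beyond Hoeffding's inequality, the proof imports only the SQ learner for halfspaces, which \cite{DDS12} also uses, and the standard conductance bound.

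To our knowledge the verification step, the use of neighbors to answer queries, and the application of mountain climbing to halfspaces are new. We do not revisit the other results of \cite{DDS12}, such as the DNF algorithm and the hardness theorems.

\medskip
\noindent{\bf Structure of this paper.} Section~\ref{sec:prelims} gives the definitions. Sections~\ref{sec:general} and~\ref{sec:ltf} prove the two theorems and are independent of each other. Section~\ref{sec:conclusion} poses two questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and definitions.}

We identify functions $f,g,h:\cube\to\{0,1\}$ with their sets $F,G,H$ of satisfying assignments. We write $\U_A$ for the uniform distribution on $A$, $\overline A$ for the complement of $A$, and $x^{\oplus i}$ for $x$ with its $i$-th bit flipped. The target $F$ is nonempty, and $P=\U_F$ throughout. Accuracy and confidence parameters lie in $(0,1)$. The following definitions are those of \cite{DDS12}.

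\begin{definition}
An \emph{$\eps$-sampler} for $P$ is a circuit whose output on uniformly random bits is within total variation distance $\eps$ of $P$. An \emph{inverse approximate uniform generation algorithm} for $\C$ receives $\eps,\delta$ and independent samples from $P$, where $f\in\C$ is unknown. With probability at least $1-\delta$ it outputs an $\eps$-sampler for $P$.
\end{definition}

\begin{definition}
Let $\gamma=\gamma(n,1/\eps,1/\delta)\in(0,1]$ and $p=|F|/2^n$. A \emph{$\gamma$-densifier for $\C$ using $\C'$} receives $\eps,\delta$, a number $\widehat p\in[2^{-n},1]$ and samples from $P$, and outputs some $g\in\C'$. If $f\in\C$ and $p\le\widehat p<(1+\eps)p$, then with probability at least $1-\delta$ we have $P(G)\ge1-\eps$ and $\U_G(F)\ge\gamma$.
\end{definition}

\begin{definition}
A (distribution-independent) \emph{SQ learner} for $\C$ \cite{Kea98} receives $\eps,\delta$ and unlabeled samples from an arbitrary distribution $D$. It may submit functions $\chi:\cube\times\{0,1\}\to[-1,1]$, and is told $\E_{x\sim D}[\chi(x,f(x))]$ to within a tolerance $\tau(n,1/\eps)$. If $f\in\C$, then with probability at least $1-\delta$ it outputs $h$ with $D(H\triangle F)\le\eps$. Its running time is $t_1(n,1/\eps,1/\delta)$, and its queries can be evaluated in time $t_2(n)$.
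\end{definition}

An \emph{approximate uniform generator} for $\C'$ receives $\eps,\delta$ and a satisfiable $g\in\C'$. It reports failure with probability at most $\delta$, and otherwise samples from a distribution that is pointwise within a factor $1+\eps$ of $\U_G$. Setting both parameters to $\xi/2$ and replacing failure by $0^n$ gives a $\xi$-sampler for $\U_G$, which is all we use.

As in \cite{DDS12}, the bounds $\gamma,\tau,t_1,\dots$ are known to the algorithm, and a function output by a subroutine can be evaluated in time polynomial in that subroutine's running time. A subroutine run on a wrong guess is stopped at its time bound, and the run is discarded if it has produced no well-formed output.

\subsection{Three elementary facts.}

First, by Hoeffding's inequality, $O(\beta^{-2}\log(2/\delta))$ samples determine the mean of an $O(1)$-bounded random variable to within $\beta$, with failure probability at most $\delta$. The word \emph{estimate} always refers to this procedure, with fresh samples. To estimate a probability under $\U_G$ to within $\beta$, we use a $(\beta/2)$-sampler and sampling error $\beta/2$.

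Second, nonempty sets $A,B$ satisfy
\begin{equation}\label{eq:tv}
\dtv(\U_A,\U_B)=1-\frac{|A\cap B|}{\max\{|A|,|B|\}}=\max\{\U_A(\overline B),\,\U_B(\overline A)\}.
\end{equation}

Third, for a query $\chi$ put $\psi(x)=\chi(x,1)-\chi(x,0)\in[-2,2]$. Then
\begin{equation}\label{eq:split}
\chi(x,f(x))=\chi(x,0)+f(x)\psi(x),
\end{equation}
so the only part of a query that involves labels is the mean of $f\psi$.

\section{The general upper bound}\label{sec:general}

The following is the General Upper Bound of \cite[Section~3]{DDS12} with the approximate counting hypothesis deleted.

\begin{theorem}\label{thm:general}
Suppose we are given
\begin{itemize}
\item a $\gamma$-densifier for $\C$ using $\C'$, with running time $T_{\mathrm{den}}$;
\item an approximate uniform generator for $\C'$, with running time $T_{\mathrm{gen}}$;
\item an SQ learner for $\C$, with parameters $t_1,t_2,\tau$.
\end{itemize}
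Then $\C$ has an inverse approximate uniform generation algorithm whose running time is polynomial in $n$, $1/\eps$, $\log(1/\delta)$, $T_{\mathrm{den}}$, $1/\gamma$, $T_{\mathrm{gen}}$, $t_1$, $t_2$ and $1/\tau$.
\end{theorem}

As in the original proof, each bound is evaluated at the parameters with which its subroutine is called. The densifier is called with $(\eps/8,\delta/2)$, the learner with $(\Theta(\eps\gamma),1/4)$, and the generator with both parameters at least $\poly(\eps\gamma\tau)$.

\subsection{Learning inside a set of unknown density.}

Given a set $G$, define
\[
\err(H)=\U_G(H\setminus F)+P(\overline H).
\]
If $P(G)\ge1/2$, then the ratio $r=|F|/|G|$ is at most $2$, and so every $H$ satisfies
\begin{equation}\label{eq:miss}
\U_G(F\setminus H)\le r\,P(\overline H)\le 2P(\overline H).
\end{equation}
The next lemma makes no assumption about the density $\U_G(F)$.

\begin{lemma}\label{lem:filter}
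Given $\eta,\delta$ and $g\in\C'$ with $P(G)\ge1/2$, we can find $h$ with $\err(H)\le\eta$, with probability at least $1-\delta$. The number of steps and evaluations of $g$ is polynomial in $n$, $1/\eta$, $\log(1/\delta)$, $T_{\mathrm{gen}}$, $t_1$, $t_2$ and $1/\tau$.
\end{lemma}

\begin{proof}
Let $\alpha=\eta/11$, $\tau=\tau(n,1/\alpha)$ and $\xi=\min\{\alpha,\tau/4\}$. Let $Q$ be the output distribution of a $\xi$-sampler for $\U_G$. We run the learner under $D=(P+Q)/2$, which we can sample exactly.

Observe that $\E_{\U_G}[f\psi]=r\E_P[g\psi]$, since both sides equal $\sum_{x\in F\cap G}\psi(x)/|G|$. Also $\E_Q[f\psi]$ is within $4\xi$ of $\E_{\U_G}[f\psi]$. By \eqref{eq:split}, if $|\widehat r-r|\le\xi$ then
\begin{equation}\label{eq:answer}
\E_D[\chi(x,0)]+\tfrac12\E_P[\psi]+\tfrac12\,\widehat r\,\E_P[g\psi]
\end{equation}
is within $3\xi\le3\tau/4$ of $\E_D[\chi(x,f(x))]$.

For each multiple $\widehat r$ of $\xi$ in $[0,2]$, run the learner $\lceil\log_2(2/\delta)\rceil$ times with parameters $(\alpha,1/4)$. Answer each query by estimating \eqref{eq:answer} to within $\tau/4$, with failure probability $1/(4t_1)$. Each run with $|\widehat r-r|\le\xi$ succeeds with probability at least $1/2$. So with probability at least $1-\delta/2$, some run returns $H^*$ with $D(H^*\triangle F)\le\alpha$, and then $\err(H^*)\le2\alpha+\xi\le3\alpha$.

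To choose among the outputs we use the score $L(H)=\U_G(H)+3P(\overline H)$. From \eqref{eq:miss} and the identity $\U_G(H)-\U_G(F)=\U_G(H\setminus F)-\U_G(F\setminus H)$ we get
\[
\err(H)\le L(H)-\U_G(F)\le3\,\err(H).
\]
Estimate all the scores to within $\alpha$, with total failure probability $\delta/2$, and return the $H$ with the least estimate. Then $\err(H)\le L(H^*)+2\alpha-\U_G(F)\le11\alpha=\eta$.
\end{proof}

\subsection{The algorithm: proof of Theorem~\ref{thm:general}.}

Put $\gamma=\gamma(n,8/\eps,2/\delta)$ and $\eta=\eps\gamma/8$. The \emph{guesses} are the $k=O(n/\eps)$ distinct numbers $\min\{1,(1+\eps/8)^j2^{-n}\}$ for $j=0,1,2,\dots$. The least guess $\widehat p\ge p$ satisfies $\widehat p<(1+\eps/8)p$; we call it the \emph{correct} guess.

\begin{framed}
\noindent Algorithm {\tt Guess-and-Verify}. For each guess $\widehat p$ in turn:
\begin{enumerate}
\item Run the densifier on $(\eps/8,\delta/2,\widehat p)$ to get $G$.
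\item Estimate $P(G)$ to within $\eps/8$. If the estimate is below $1-\eps/4$, go to the next guess.
\item Use Lemma~\ref{lem:filter} to get $H$ with $\err(H)\le\eta$.
\item Estimate $\U_G(H)$ to within $\gamma/4$. If the estimate is below $\gamma/2$, go to the next guess.
\item Halt and output the following sampler. It draws $t=\lceil(4/\gamma)\ln(4/\eps)\rceil$ points from an $(\eps/(4t))$-sampler for $\U_G$, and returns the first that lies in $H$, or $0^n$ if there is none.
\end{enumerate}
\end{framed}

Allow each execution of Steps 2, 3 and 4 failure probability $\delta/(6k)$. When the estimate in Step~2 is accurate, a set that passes it has $P(G)\ge1-3\eps/8\ge1/2$, so Lemma~\ref{lem:filter} applies. Thus, with probability at least $1-\delta$, none of these steps fails and the densifier does not fail on the correct guess. Assume this event.

\emph{Some guess reaches Step 5.} If no earlier guess does, consider the correct one. It has $P(G)\ge1-\eps/8$, so it passes Step~2. By \eqref{eq:miss} it has $\U_G(H)\ge\U_G(F)-2\eta\ge3\gamma/4$, so it passes Step~4.

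\emph{Any guess that reaches Step 5 gives an $\eps$-sampler.} Such a guess has $\U_G(H)\ge\gamma/4$. Hence $A=G\cap H$ satisfies
\[
P(\overline A)\le\frac{3\eps}{8}+\eta\le\frac\eps2
\qquad\text{and}\qquad
\U_A(\overline F)=\frac{\U_G(H\setminus F)}{\U_G(H)}\le\frac{4\eta}{\gamma}=\frac\eps2 .
\]
By \eqref{eq:tv}, $\dtv(\U_A,P)\le\eps/2$. With exact draws from $\U_G$, the sampler would miss $H$ with probability at most $(1-\gamma/4)^t\le\eps/4$, and would otherwise return a uniform point of $A$. The $t$ approximate draws add at most $\eps/4$ to the distance, for a total of at most $\eps$.

There are at most $k$ iterations, each within the stated time bound. \qed

\section{Linear threshold functions}\label{sec:ltf}

We now prove the halfspace theorem of \cite[Section~4]{DDS12}.

\begin{theorem}\label{thm:ltf}
The class of $n$-variable LTFs has an inverse approximate uniform generation algorithm with running time $\poly(n,1/\eps,\log(1/\delta))$.
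\end{theorem}

Write $F=\{x\in\cube: w\cdot x<\theta\}$, with arbitrary real weights. Adding a dummy variable if necessary, assume $n\ge2$. Let $N$ be the power of two with $2n\le N<4n$. For $A\subseteq\cube$, a step of the \emph{$A$-walk} from $x$ picks $i\in\{1,\dots,N\}$ uniformly. It moves to $x^{\oplus i}$ if $i\le n$ and $x^{\oplus i}\in A$, and stays at $x$ otherwise. On $F$, the $F$-walk is symmetric, so $P$ is stationary for it.

\medskip
\noindent{\bf Intuition.} We would like to output the $F$-walk, started at an example. In stationarity, the points that it tests for membership have the distribution
\[
D=\text{the law of $x^{\oplus i}$, for $x\sim P$ and an independent uniform $i\in\{1,\dots,n\}$.}
\]
So it is enough to learn $f$ under $D$, with error small compared to the reciprocal of the mixing time.

\subsection{Tools from the literature.}

\begin{theorem}[\cite{BFKV98}]\label{thm:bfkv}
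LTFs on $\cube$ have a distribution-independent SQ learner with $t_1=\poly(n,1/\eps,\log(1/\delta))$, $t_2=\poly(n)$ and $1/\tau=\poly(n,1/\eps)$.
\end{theorem}

\begin{theorem}[\cite{SJ89}]\label{thm:sj}
Let $M$ be a symmetric stochastic matrix on a finite set $\Omega$, with diagonal entries at least $1/2$. Suppose $\Phi\in(0,1]$ and $\sum_{x\in S,\,y\notin S}M(x,y)\ge\Phi|S|$ whenever $|S|\le|\Omega|/2$. Then after $T$ steps from any state, the chain is within total variation distance $|\Omega|(1-\Phi^2/2)^T$ of $\U_\Omega$.
\end{theorem}

\subsection{Learning on the neighbors of the examples.}

\begin{lemma}\label{lem:neighbors}
From samples of $P$, in time $\poly(n,1/\eta,\log(1/\delta))$, we can find $h$ such that $D(H\triangle F)\le\eta$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
We can sample $D$, so we need only answer the queries of the learner of Theorem~\ref{thm:bfkv}, run with parameters $(\eta,\delta/3)$. Let $\tau$ be its tolerance.

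Let $b_i=1$ if $w_i\ge0$, and $b_i=0$ otherwise. If $x\in F$ and $x_i=b_i$, then $x^{\oplus i}\in F$. So such points correspond bijectively to the edges in direction $i$ with both ends in $F$. Summing $\psi$ over the ends of these edges in two ways gives
\begin{equation}\label{eq:edges}
\E_{x\sim P}\big[f(x^{\oplus i})\,\psi(x^{\oplus i})\big]
=\E_{x\sim P}\big[\one\{x_i=b_i\}\,\big(\psi(x)+\psi(x^{\oplus i})\big)\big].
\end{equation}
The right side involves no labels.

We do not know $b_i$. If we use $1-b_i$ in its place, the right side counts the same edges, and in addition those with just one end in $F$. There are $m_i|F|$ of the latter, where $m_i=P(x_i\ne b_i)-P(x_i=b_i)\ge0$. So the error is at most $4m_i$. Estimate each $P(x_i=1)$ to within $\tau/16$, with total failure probability $\delta/3$, and let $\widehat b_i$ be the less frequent value of $x_i$, breaking ties arbitrarily. Then $\widehat b_i=b_i$ unless $m_i\le\tau/8$. In either case \eqref{eq:edges} holds for $\widehat b_i$ with error at most $\tau/2$.

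By \eqref{eq:split}, we may therefore answer a query $\chi$ by estimating, to within $\tau/2$, the mean of
\[
\chi(x^{\oplus i},0)+\one\{x_i=\widehat b_i\}\,\big(\psi(x)+\psi(x^{\oplus i})\big)
\]
over $x\sim P$ and uniform $i\in\{1,\dots,n\}$. We allow each answer failure probability $\delta/(3t_1)$.
\end{proof}

\subsection{The walk mixes rapidly.}

The next lemma is a weak form of the theorem of Morris and Sinclair \cite{MS04}. A reader who is willing to cite it can go directly to Section~\ref{sec:walk}.

\begin{lemma}\label{lem:mix}
After $T=O(n^{10}(n+\log(1/\eps)))$ steps from any point of $F$, the $F$-walk is within total variation distance $\eps$ of $P$. The implied constant is absolute.
\end{lemma}

Reflecting coordinates, we may assume $w\ge0$, so that $F$ is closed downwards. Arrange the coordinates in a cycle. For $x,y\in F$ and $i\ne j$, let $z^{ij}(x,y)$ be the point that is $0$ at $i$ and $j$, agrees with $y$ on the coordinates strictly between them (going forward from $i$), and agrees with $x$ elsewhere. Call $(i,j)$ \emph{good} for $x,y$ if both $z^{ij}(x,y)$ and $z^{ij}(y,x)$ lie in $F$.

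\begin{claim}\label{claim:path}
Any $x,y\in F$ are joined by a path in $F$, each vertex of which is within Hamming distance two of $z^{ij}(x,y)$ for some good $(i,j)$.
\end{claim}

\begin{proof}
Represent coordinate $k$ by the arc $[k-1,k]$ of the circle $\mathbb{R}/n\mathbb{Z}$. Let $\phi$ be a continuous function on the circle with slope $w_k(y_k-x_k)-w\cdot(y-x)/n$ on the $k$-th arc. It exists because these slopes sum to zero. Given an arc $[s,t]$ of length $\alpha n$, let $\lambda_k$ be the length of its overlap with $[k-1,k]$, and define $u\in[0,1]^n$ by $u_k=x_k+\lambda_k(y_k-x_k)$. Then
\begin{align*}
w\cdot u&=(1-\alpha)\,w\cdot x+\alpha\,w\cdot y+\big(\phi(t)-\phi(s)\big),\\
w\cdot(x+y-u)&=\alpha\,w\cdot x+(1-\alpha)\,w\cdot y-\big(\phi(t)-\phi(s)\big).
\end{align*}
Hence
\begin{equation}\label{eq:level}
\phi(s)=\phi(t)\quad\Longrightarrow\quad w\cdot u<\theta\ \text{ and }\ w\cdot(x+y-u)<\theta .
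\end{equation}
Since $\max\{w\cdot x,w\cdot y\}<\theta$, this implication survives a sufficiently small perturbation of $\phi$. So we may assume that $\phi$, still affine on each unit arc, takes distinct values at the $n$ integer points. Renumber the coordinates cyclically so that its minimum is at $0\equiv n$, and let its maximum be at $m$. Put
\[
Z=\{(s,t)\in[0,m]\times[m,n]:\phi(s)=\phi(t)\}.
\]
If a point of $Z$ lies in the cell $[i-1,i]\times[j-1,j]$ of this rectangle, then $z^{ij}(x,y)\le u$ and $z^{ij}(y,x)\le x+y-u$ coordinatewise. So $(i,j)$ is good, by \eqref{eq:level}.

The mountain climbing argument shows that $Z$ connects $(m,m)$ to $(0,n)$. On each cell $\phi(t)-\phi(s)$ is affine and nonconstant, so $Z$ consists of segments, at most one per cell. The corners $(m,m)$ and $(0,n)$ are the only lattice points of $Z$. They are also its only points on the boundary of the rectangle, because the maximum and minimum of $\phi$ are unique. Exactly one segment ends at each of these corners, since $\phi$ falls on both sides of its maximum and rises on both sides of its minimum. Every other endpoint lies inside a side shared by two cells, along which $\phi(t)-\phi(s)$ changes sign, so exactly two segments end there. The chain of segments starting at $(m,m)$ must therefore end at $(0,n)$.

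The cells along this chain give a sequence of good pairs from $(m,m+1)$ to $(1,n)$, in which each step changes one index by one. List the corresponding points $z^{ij}(x,y)$, preceded by $x$ and followed by $y$. All of them lie in $F$, and consecutive ones differ in at most two coordinates. Join consecutive points by flipping those coordinates, changing ones to zeros first. This stays in $F$, which is closed downwards.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Fix such a path for every ordered pair $(x,y)$. If the path visits a given vertex $v$, then $(x,y)$ can be recovered from the following data:
\begin{itemize}
\item a good pair $(i,j)$ and the bits $x_i,x_j,y_i,y_j$ (at most $16n^2$ choices);
\item the point $z^{ij}(x,y)$, which is within distance two of $v$ (at most $n^2$ choices);
\item the point $z^{ij}(y,x)$, which lies in $F$.
\end{itemize}
So at most $16n^4|F|$ paths use any vertex, and hence any edge. If $S\subseteq F$ and $|S|\le|F|/2$, then at least $|S||F|/2$ paths go from $S$ to $F\setminus S$. Thus at least $|S|/(32n^4)$ edges join these two sets. Each has transition probability $1/N>1/(4n)$. Apply Theorem~\ref{thm:sj} with $\Omega=F$ and $\Phi=1/(128n^5)$.
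\end{proof}

\subsection{The algorithm: proof of Theorem~\ref{thm:ltf}.}\label{sec:walk}

Let $T$ be the number of steps given by Lemma~\ref{lem:mix} for distance $\eps/3$. Let $k$ be the least power of two exceeding $5\eps^{-2}\ln(2/\delta)$.

\begin{framed}
\noindent Algorithm {\tt Learn-and-Walk}.
\begin{enumerate}
\item Use Lemma~\ref{lem:neighbors}, with failure probability $\delta/2$, to get $H$ with $D(H\triangle F)\le\eps/(3T)$.
\item Draw fresh examples $x^1,\dots,x^k$ from $P$.
\item Output the sampler that picks one of $x^1,\dots,x^k$ uniformly, runs the $H$-walk from it for $T$ steps, and returns the final point.
\end{enumerate}
\end{framed}

Fix a successful outcome $H$ of Step~1. For $x\in F$, let $e(x)$ be the probability that the $F$-walk from $x$ tests a point of $H\triangle F$ during its first $T$ steps. Since $P$ is stationary, a union bound gives
\[
\E_{x\sim P}[e(x)]\le T\cdot D(H\triangle F)\le\eps/3 .
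\]
By Hoeffding's inequality, $\frac1k\sum_j e(x^j)\le2\eps/3$ with probability at least $1-\delta/2$. Fix such examples.

Run the $H$-walk and the $F$-walk from the same random $x^j$, with the same random bits. They agree until a point of $H\triangle F$ is tested, so their final points differ with probability at most $2\eps/3$. By Lemma~\ref{lem:mix}, the law of the final point of the $F$-walk is within $\eps/3$ of $P$. Hence the output is an $\eps$-sampler for $P$.

The total failure probability is at most $\delta$. The running time and the size of the sampler are $\poly(n,1/\eps,\log(1/\delta))$. \qed

\section{Conclusion and future work}\label{sec:conclusion}

Approximate counting and tournaments can be removed from the general upper bound, and for halfspaces the densifier can be removed as well. The second proof applies to any SQ-learnable class of unate functions on whose satisfying assignments the walk mixes rapidly.

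We have not tried to optimize exponents, and they are large. How fast can the inverse problem for halfspaces be solved? Also, Theorem~\ref{thm:bfkv} is the one substantial result that we import, and we use it only for the distribution of neighbors. Is there a more elementary learner for that distribution?

\begin{thebibliography}{BFKV98}

\bibitem[AK19]{AK19}
G.~Amanatidis and P.~Kleer.
Rapid mixing of the switch Markov chain for strongly stable degree sequences and 2-class joint degree matrices.
In {\em SODA}, 2019. arXiv:1803.01338.

\bibitem[BFKV98]{BFKV98}
A.~Blum, A.~Frieze, R.~Kannan, and S.~Vempala.
A polynomial-time algorithm for learning noisy linear threshold functions.
{\em Algorithmica}, 22:35--52, 1998.

\bibitem[DDS12]{DDS12}
A.~De, I.~Diakonikolas, and R.~A. Servedio.
Inverse problems in approximate uniform generation.
arXiv:1211.1722, 2012. Conference version: Learning from satisfying assignments, {\em SODA}, 2015.

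\bibitem[DGL05]{DGL05}
F.~Denis, R.~Gilleron, and F.~Letouzey.
Learning from positive and unlabeled examples.
{\em Theoretical Computer Science}, 348:70--83, 2005.

\bibitem[DJM17]{DJM17}
M.~Dyer, M.~Jerrum, and H.~M\"uller.
On the switch Markov chain for perfect matchings.
{\em J. ACM}, 64(2), 2017. arXiv:1501.07725.

\bibitem[Dye03]{Dye03}
M.~Dyer.
Approximate counting by dynamic programming.
In {\em STOC}, pages 693--699, 2003.

\bibitem[JS89]{JS89}
M.~Jerrum and A.~Sinclair.
Approximating the permanent.
{\em SIAM J. Comput.}, 18(6):1149--1178, 1989.

\bibitem[JVV86]{JVV86}
M.~Jerrum, L.~G. Valiant, and V.~V. Vazirani.
Random generation of combinatorial structures from a uniform distribution.
{\em Theoretical Computer Science}, 43:169--188, 1986.

\bibitem[Kea98]{Kea98}
M.~Kearns.
Efficient noise-tolerant learning from statistical queries.
{\em J. ACM}, 45(6):983--1006, 1998.

\bibitem[KLM89]{KLM89}
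R.~M. Karp, M.~Luby, and N.~Madras.
Monte-Carlo approximation algorithms for enumeration problems.
{\em J. Algorithms}, 10(3):429--448, 1989.

\bibitem[KLV24]{KLV24}
F.~Koehler, H.~Lee, and T.-D. Vuong.
Efficiently learning and sampling multimodal distributions with data-based initialization.
arXiv:2411.09117, 2024.

\bibitem[KLZ26]{KLZ26}
A.~Kalavasis, S.~Li, and M.~Zampetakis.
PAC learning to sample: On computational aspects of language generation.
arXiv:2611.33464, 2026.

\bibitem[KPR18]{KPR18}
K.~K. Kayibi, S.~Pirzada, and C.~Rutherford.
Mixing time of Markov chain of the knapsack problem.
arXiv:1803.06914, 2018.

\bibitem[MS04]{MS04}
B.~Morris and A.~Sinclair.
Random walks on truncated cubes and sampling 0-1 knapsack solutions.
{\em SIAM J. Comput.}, 34(1):195--226, 2004.

\bibitem[MT94]{MT94}
W.~Maass and G.~Tur\'an.
How fast can a threshold gate learn?
In {\em Computational Learning Theory and Natural Learning Systems}, pages 381--414. MIT Press, 1994.

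\bibitem[SJ89]{SJ89}
A.~Sinclair and M.~Jerrum.
Approximate counting, uniform generation and rapidly mixing Markov chains.
{\em Information and Computation}, 82(1):93--133, 1989.

\end{thebibliography}

\end{document}
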